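\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{probl}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SG}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\Sym}{Sym}

\title{Changing the Jack Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anshelevich and Huang conjecture that Jack functions with parameter $\alpha$ expand nonnegatively in Jack functions with parameter $k\alpha$ whenever $k$ is a positive integer. We prove this for hooks, for every $\alpha>0$, and we determine all the real ratios $k$ for which a given hook has a nonnegative expansion. For arbitrary shapes, we prove positivity beyond an explicit threshold. It follows that in each degree the conjecture holds for all $k$ outside a finite set that does not depend on $\alpha$. The full conjecture remains open.
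\end{abstract}

\maketitle
{\setcounter{tocdepth}{1}\footnotesize \tableofcontents}

\section{Introduction}

The Jack symmetric functions $P^{(\alpha)}_\mu$ form a one-parameter family of bases of the ring $\Lambda$ of symmetric functions. As $\alpha$ runs from $0$ to $\infty$, this family passes from the elementary basis to the monomial basis, meeting the Schur functions at $\alpha=1$ and the zonal polynomials at $\alpha=2$ (see \cite{Macdonald,Stanley}). Our subject is the transition between two of its members,
\begin{equation}\label{eq:transition}
  P^{(\alpha)}_\mu=\sum_{\lambda} c_{\mu\lambda}(\alpha,\beta)\,P^{(\beta)}_\lambda ,
\end{equation}
where $\alpha$ and $\beta$ are positive real numbers. For instance,
\begin{align*}
  P^{(\alpha)}_{2}&=P^{(\beta)}_{2}+\frac{2(\beta-\alpha)}{(1+\alpha)(1+\beta)}P^{(\beta)}_{11},\\
  P^{(\alpha)}_{3}&=P^{(\beta)}_{3}+\frac{6(\beta-\alpha)}{(1+2\alpha)(1+2\beta)}P^{(\beta)}_{21}
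     +\frac{6(\beta-\alpha)(\beta-2\alpha)}{(1+\alpha)(1+2\alpha)(1+\beta)(2+\beta)}P^{(\beta)}_{111}.
\end{align*}
We say that a symmetric function is \emph{$\beta$-positive} if its coefficients in the basis $\{P^{(\beta)}_\lambda\}$ are all nonnegative. In these examples, positivity depends only on the ratio
\[ k=\beta/\alpha, \]
a notation that we keep throughout. Anshelevich and Huang observe that the Cauchy identity forces $k$ to be an integer if every $P^{(\alpha)}_\mu$ is to be $\beta$-positive, and they conjecture the converse.

\begin{conjecture}[\cite{AH}]\label{conj:AH}
If $k$ is a positive integer, then $P^{(\alpha)}_\mu$ is $\beta$-positive for every partition $\mu$.
\end{conjecture}

Recall that Haglund conjectured that the Schur coefficients of the integral Macdonald polynomial $J_\mu(q,q^k)$, divided by $(1-q)^{|\mu|}$, lie in $\N[q]$. Letting $q$ tend to $1$ gives the case $\beta=1$ of Conjecture~\ref{conj:AH}, which is equivalent by duality to the case $\alpha=1$. Yoo \cite{Yoo1,Yoo2} obtained formulas for one-row, two-column and hook shapes, and Alexandersson, Haglund and Wang \cite{AHW} proposed refinements of the Jack case. Anshelevich and Huang prove their conjecture for $(\alpha,\beta)=(1,2)$ and $(1/2,1)$. They also show \cite[Corollary~2.5.1]{AH} that a hook Schur function $s_\mu$ is $k$-positive exactly when $k$ belongs to the \emph{Gindikin set} $\Z(\mu_1)$, where
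\[ \Z(a)=\{1,2,\dots,a-1\}\cup(a-1,\infty). \]
In all of these results, one of the two bases is the Schur basis.

We do not prove Conjecture~\ref{conj:AH} in full. The contribution of this work is to establish it in two ranges, with no restriction on $\alpha$. The first is that of hooks, where the answer for Schur functions turns out to hold along the whole family.

\begin{theorem}\label{thm:hooks}
Let $\alpha,\beta>0$, $a\geq1$ and $b\geq 0$. Then $P^{(\alpha)}_{(a,1^b)}$ is $\beta$-positive if and only if $k\in\Z(a)$. In particular, Conjecture~\ref{conj:AH} holds for hooks.
\end{theorem}

The second concerns arbitrary shapes, and allows an extra factor. We write $\mu'_j$ for the length of the $j^{\rm th}$ column of $\mu$.

\begin{theorem}\label{thm:threshold}
Let $\mu$ be a nonempty partition, and suppose that
\begin{equation}\label{eq:threshold}
  \beta\;\geq\;\alpha(\mu_1-1)+\mu'_2-1 .
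\end{equation}
Then $P^{(\alpha)}_\mu P^{(\beta)}_\nu$ is $\beta$-positive for every partition $\nu$.
\end{theorem}

Combining this with duality, we get bounds that depend only on the degree.

\begin{theorem}\label{thm:degree}
All the functions $P^{(\alpha)}_\mu$ with $\mu\vdash n$ are $\beta$-positive in each of the following cases:
\begin{enumerate}
  \item $k\geq n-1$, and either $\alpha\geq 1/2$ or $\beta\leq 2$;
  \item $k\geq\max\big(2n-2,\ n^2/4-n+3\big)$.
\end{enumerate}
\end{theorem}

The bound in (1) is sharp, since Theorem~\ref{thm:hooks} shows that $P^{(\alpha)}_{n}$ fails to be $\beta$-positive for every non-integer $k<n-1$.

Our method is to run the recursion of Knop and Sahi \cite{KS} for the parameter $\alpha$ in the basis of nonsymmetric Jack polynomials for the parameter $\beta$. Expanding a recursively built function in the eigenbasis of another parameter is also the idea used by Griffin, Mellit, Romero, Weigl and Wen \cite{GMRWW} to derive Hikita's formula \cite{Hikita} for chromatic symmetric functions. We set up the relevant cone in Section~\ref{sec:cone}, and prove Theorems~\ref{thm:threshold} and~\ref{thm:degree} in Section~\ref{sec:raising}. Hooks are treated in Section~\ref{sec:hooks}, where a generating series accounts for the isolated points of $\Z(a)$.

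\section{Symmetric function manipulations}\label{sec:sym}

We follow the notation of \cite[Chapter~VI]{Macdonald}, where the facts recalled in this section may be found. The cells of a partition have coordinates $(i,j)$, with $i\geq 1$ the row and $j\geq1$ the column. We write $Q^{(\beta)}_\lambda$ for the usual dual basis. Each $Q^{(\beta)}_\lambda$ is a positive multiple of $P^{(\beta)}_\lambda$.

In $N$ variables, $P^{(\beta)}_\lambda$ vanishes when $\ell(\lambda)>N$. The other $P^{(\beta)}_\lambda$ form a basis of the symmetric polynomials, are positive at $(1,\dots,1)$, and satisfy
\begin{equation}\label{eq:column}
  P^{(\beta)}_{\lambda+(1^N)}=x_1\cdots x_N\,P^{(\beta)}_\lambda .
\end{equation}

\subsection{Cauchy identities}
Set
\[ \Omega_\beta(z)=\prod_i(1-zx_i)^{-1/\beta}=\sum_{r\geq 0}g^{(\beta)}_r z^r, \]
so that $g^{(\beta)}_r=Q^{(\beta)}_{r}$. By the Pieri rule, multiplication by $g^{(\beta)}_r$ preserves $\beta$-positivity. Observe that
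\begin{equation}\label{eq:power}
  \Omega_\alpha(z)=\Omega_\beta(z)^k .
\end{equation}
The Cauchy identity and the evaluation formula \cite[VI~(10.20)]{Macdonald} then give
\begin{equation}\label{eq:row}
  g^{(\alpha)}_r=\sum_{\kappa\vdash r}\ \prod_{(i,j)\in\kappa}\big(k+\beta(j-1)-(i-1)\big)\ \frac{P^{(\beta)}_\kappa}{h_\kappa},
\end{equation}
where each $h_\kappa$ is a positive constant.

The dual Cauchy identity states that $\sum_\lambda P^{(\beta)}_\lambda(x)P^{(1/\beta)}_{\lambda'}(y)=\prod_{i,j}(1+x_iy_j)$. The right-hand side does not depend on $\beta$. Comparing the expansions for $\alpha$ and $\beta$, we obtain
\begin{equation}\label{eq:duality}
  c_{\mu\lambda}(\alpha,\beta)=c_{\lambda'\mu'}(1/\beta,1/\alpha).
\end{equation}
Note that the pair $(1/\beta,1/\alpha)$ again has ratio $k$.

\subsection{A positive specialization}
Let $\phi\colon\Lambda\to\R[x,y]$ be the algebra homomorphism defined by
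\begin{equation}\label{eq:phi}
  \phi(p_r)=x^r-\beta(-y)^r .
\end{equation}

\begin{lemma}\label{lem:phi}
If $F$ is $\beta$-positive, then $\phi(F)$ has nonnegative coefficients.
\end{lemma}

\begin{proof}
By the branching rule, $\phi(P^{(\beta)}_\lambda)$ is a nonnegative combination of the polynomials $x^{|\lambda|-|\kappa|}\,(\omega_\beta P^{(\beta)}_\kappa)(y)$, where $\omega_\beta\, p_r=(-1)^{r-1}\beta\,p_r$. Now $\omega_\beta P^{(\beta)}_\kappa=Q^{(1/\beta)}_{\kappa'}$ by \cite[VI~(10.6)]{Macdonald}. In the single variable $y$, this is a nonnegative multiple of $y^{|\kappa|}$.
\end{proof}

\section{A cone of nonsymmetric polynomials}\label{sec:cone}

We now work in $\R[x_1,\dots,x_N]$. Let $s_i$ be the operator that exchanges $x_i$ and $x_{i+1}$, and set
\[ \Phi f=x_N\,f(x_N,x_1,\dots,x_{N-1}). \]
For a tuple $\eta\in\N^N$, we define
\begin{equation}\label{eq:spectrum}
  \bar\eta_i=\beta\,\eta_i-r_i(\eta),\qquad
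  r_i(\eta)=\#\{j<i:\eta_j\geq\eta_i\}+\#\{j>i:\eta_j>\eta_i\}.
\end{equation}
In particular, $\eta_i>\eta_j$ implies $\bar\eta_i-\bar\eta_j\geq\beta+1$.

We need the following standard properties of the nonsymmetric Jack polynomials $E_\eta=E^{(\beta)}_\eta$, in the conventions of Knop and Sahi \cite{KS} (see also \cite{Opdam}).
\begin{enumerate}
\item[(K1)] The $E_\eta$ form a basis of $\R[x_1,\dots,x_N]$, and $E_{(0,\dots,0)}=1$. The Cherednik operators $\xi_1,\dots,\xi_N$ act by $\xi_iE_\eta=\bar\eta_iE_\eta$.
\item[(K2)] We have $\xi_is_i=s_i\xi_{i+1}+1$.
\item[(K3)] We have $\Phi E_\eta=E_{(\eta_2,\dots,\eta_N,\eta_1+1)}$.
\item[(K4)] If $\eta_i=\eta_{i+1}$, then $s_iE_\eta=E_\eta$. If $\eta_i>\eta_{i+1}$ and $d=\bar\eta_i-\bar\eta_{i+1}$, then $E_\eta=(s_i+1/d)\,E_{s_i\eta}$.
\item[(K5)] Each $E_\eta$ is positive at $(1,\dots,1)$. The polynomial $P^{(\beta)}_\lambda$ lies in the span of the $E_\eta$ for which $\eta$ rearranges to $\lambda$.
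\end{enumerate}

\begin{definition}
We denote by $\C$ the cone of nonnegative linear combinations of the $E^{(\beta)}_\eta$, and by $[f]_\eta$ the coefficient of $E^{(\beta)}_\eta$ in $f$. An \emph{$m$-orbit} is an orbit of $\SG_m$ acting on the first $m$ entries of the tuples in $\N^N$. We set $\Sym_m=\sum_{\sigma\in\SG_m}\sigma$.
\end{definition}

By (K3), the operator $\Phi$ preserves $\C$. By (K4), the span of the $E_\eta$ with $\eta$ in a given $m$-orbit is stable under $\SG_m$. We call it the span of the orbit.

\begin{lemma}\label{lem:sym}
For any $m\leq N$ and any $\eta$, the polynomial $\Sym_mE_\eta$ has a strictly positive coefficient on every element of the $m$-orbit of $\eta$. The polynomial $\Sym_NE_\eta$ is a positive multiple of $P^{(\beta)}_\lambda$, where $\lambda$ is the decreasing rearrangement of $\eta$. A symmetric polynomial lies in $\C$ if and only if it is a nonnegative combination of the $P^{(\beta)}_\lambda$.
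\end{lemma}

\begin{proof}
Let $f$ be an $\SG_m$-invariant element of the span of an $m$-orbit. Let $\gamma$ be in this orbit, with $\gamma_i>\gamma_{i+1}$ for some $i<m$, and set $d=\bar\gamma_i-\bar\gamma_{i+1}>1$. From (K4) we get
\[ s_iE_{s_i\gamma}=E_\gamma-\tfrac1d\,E_{s_i\gamma},\qquad
   s_iE_\gamma=\tfrac1d\,E_\gamma+\big(1-\tfrac1{d^2}\big)E_{s_i\gamma}. \]
Comparing the coefficients of $E_\gamma$ in $s_if=f$ gives $[f]_{s_i\gamma}=(1-1/d)\,[f]_\gamma$. Such exchanges connect the orbit. Hence $f$ is unique up to a scalar, and if it is nonzero then its coefficients are all positive or all negative. By (K5), they are positive when $f(1,\dots,1)>0$. This applies to $\Sym_mE_\eta$ and, when $m=N$, to $P^{(\beta)}_\lambda$. The three statements follow.
\end{proof}

\section{Raising a part}\label{sec:raising}

For $1\leq m\leq N$ and $1\leq j\leq m$, let $c_j=s_js_{j+1}\cdots s_{m-1}$, with $c_m=1$. Thus $c_j$ sends $x_m$ to $x_j$. We write
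\[ c=c_1\qquad\text{and}\qquad S=c_1+\dots+c_m . \]
The $c_j$ are left coset representatives for $\SG_{m-1}$ in $\SG_m$. Hence $Sf=\Sym_m f/(m-1)!$ whenever $f$ is $\SG_{m-1}$-invariant.

\begin{definition}
For a real number $A$, we define the operator
\[ R_m(A)=\Phi\,(A\,c+S). \]
\end{definition}

This operator does not involve the Jack parameter. We will see that it builds the Jack polynomials of parameter $\alpha$ for suitable values of $A$, and that it preserves positivity for the parameter $\beta$ as long as $0\leq A\leq\beta$. Both facts come from the following computation.

\begin{lemma}\label{lem:key}
Let $f$ be an $\SG_{m-1}$-invariant element of the span of the $(m-1)$-orbit of $\zeta$. For $\gamma$ in the $m$-orbit of $\zeta$, set $w_\gamma=\bar\gamma_1-\bar\zeta_m+1$. Then
\[ w_\gamma\geq 1\ \text{ if }\gamma_1\geq\zeta_m,\qquad w_\gamma\leq-\beta\ \text{ if }\gamma_1<\zeta_m, \]
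and we have
\begin{equation}\label{eq:key}
  [\,cf\,]_\gamma=\frac{1}{w_\gamma}\,[\,Sf\,]_\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Since $\gamma$ is a rearrangement of $\zeta$, we have $r_1(\gamma)=\#\{j:\zeta_j>\gamma_1\}$. Moreover,
\[ \#\{j:\zeta_j>\zeta_m\}\ \leq\ r_m(\zeta)\ \leq\ \#\{j:\zeta_j\geq\zeta_m\}-1 . \]
If $\gamma_1\geq\zeta_m$, then $r_1(\gamma)\leq r_m(\zeta)$, so that $\bar\gamma_1\geq\bar\zeta_m$. If $\gamma_1<\zeta_m$, then $r_1(\gamma)\geq r_m(\zeta)+1$, so that $\bar\gamma_1\leq\bar\zeta_m-\beta-1$. This proves the two bounds.

Next, applying (K2) $m-1$ times gives
\[ \xi_1c=c\,\xi_m+\sum_{j=1}^{m-1}s_1\cdots s_{j-1}\,c_{j+1}. \]
The product $s_1\cdots s_{j-1}$ commutes with $c_{j+1}$ and fixes $f$. Also $\xi_mf=\bar\zeta_mf$, because the $m^{\rm th}$ eigenvalue in \eqref{eq:spectrum} is constant on the $(m-1)$-orbit of $\zeta$. Therefore
\[ (\xi_1-\bar\zeta_m)\,cf=\sum_{j=2}^{m}c_jf=Sf-cf . \]
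Taking the coefficient of $E_\gamma$ gives \eqref{eq:key}.
\end{proof}

\begin{proposition}\label{prop:preserve}
Let $f\in\C$ be $\SG_{m-1}$-invariant. If $0\leq A\leq\beta$, then $R_m(A)f\in\C$.
\end{proposition}

\begin{proof}
The components of $f$ in the spans of the $(m-1)$-orbits are again $\SG_{m-1}$-invariant elements of $\C$. We may thus assume that $f$ is as in Lemma~\ref{lem:key}. Then $(Ac+S)f$ lies in the span of the $m$-orbit of $\zeta$, and
\[ [\,(Ac+S)f\,]_\gamma=\Big(1+\frac{A}{w_\gamma}\Big)\,[\,Sf\,]_\gamma . \]
The first factor is nonnegative by the bounds on $w_\gamma$, and the second by Lemma~\ref{lem:sym}. Finally, $\Phi$ preserves $\C$.
\end{proof}

The next statement is a form of the recursion of Knop and Sahi \cite{KS}. We include its short proof in order to fix the constant.

\begin{proposition}\label{prop:recursion}
Let $\eta=(0^{m-1},\eta_m,\dots,\eta_N)$, with $\eta_m,\dots,\eta_N$ positive, and let
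\begin{equation}\label{eq:A}
  A=\alpha\,\eta_m+\#\{j>m:\eta_j\leq\eta_m\}.
\end{equation}
Then $R_m(A)\,E^{(\alpha)}_\eta$ is a positive multiple of $E^{(\alpha)}_{(0^{m-1},\,\eta_{m+1},\dots,\eta_N,\,\eta_m+1)}$.
\end{proposition}

\begin{proof}
We apply Lemmas~\ref{lem:sym} and~\ref{lem:key} with $\alpha$ in place of $\beta$. The polynomial $f=E^{(\alpha)}_\eta$ is $\SG_{m-1}$-invariant by (K4). If $\gamma$ is in the $m$-orbit of $\eta$ and $\gamma_1=0$, then $\bar\gamma_1=-(N-m+1)$, and
\[ w_\gamma=-(N-m)-\alpha\,\eta_m+\#\{j>m:\eta_j>\eta_m\}=-A . \]
Hence these $\gamma$ do not occur in $(Ac+S)f$. The only other element of the orbit is $\gamma=(\eta_m,0^{m-1},\eta_{m+1},\dots,\eta_N)$. Its coefficient is $(1+A/w_\gamma)[Sf]_\gamma>0$. We conclude by (K3).
\end{proof}

\subsection{Positivity beyond the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Take $N\geq|\mu|+|\nu|$. We build $\mu$ column by column, from right to left. For $0\leq j\leq\mu_1$, consider the tuple
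\[ \eta^{(j)}=(0,\dots,0,\ \mu_1-j,\ \mu_2-j,\ \dots,\ \mu_{\mu'_{j+1}}-j)\in\N^N, \]
whose nonzero entries are the positive numbers among the $\mu_i-j$. Thus $\eta^{(\mu_1)}$ is the zero tuple, and $\eta^{(0)}$ rearranges to $\mu$.

For $j\geq1$, we pass from $\eta^{(j)}$ to $\eta^{(j-1)}$ in two stages. First we apply Proposition~\ref{prop:recursion} $\mu'_{j+1}$ times, which raises each nonzero entry by one and restores their order. Then we apply $\Phi$ a total of $\mu'_j-\mu'_{j+1}$ times, which appends that many entries equal to $1$. In the $i^{\rm th}$ step of the first stage, the constant \eqref{eq:A} is
\[ A=\alpha(\mu_i-j)+\mu'_{j+1}-i\ \leq\ \alpha(\mu_1-1)+\mu'_2-1\ \leq\ \beta . \]

Multiplication by the symmetric polynomial $P^{(\beta)}_\nu$ commutes with $\Phi$ and with every $s_i$. The same sequence of operators therefore takes $P^{(\beta)}_\nu$ to a positive multiple of $E^{(\alpha)}_{\eta^{(0)}}P^{(\beta)}_\nu$. Each time that some $R_m(A)$ is applied, its argument is a multiple of a product $E^{(\alpha)}_\eta P^{(\beta)}_\nu$ with $\eta_1=\dots=\eta_{m-1}=0$, which is $\SG_{m-1}$-invariant. Since $P^{(\beta)}_\nu\in\C$, Proposition~\ref{prop:preserve} shows that $E^{(\alpha)}_{\eta^{(0)}}P^{(\beta)}_\nu\in\C$.

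We now apply $\Sym_N$ and use Lemma~\ref{lem:sym} for both parameters. We find that $P^{(\alpha)}_\mu P^{(\beta)}_\nu$ is a nonnegative combination of the $P^{(\beta)}_\lambda$ in $N$ variables. As $N$ is at least the degree, the same expansion holds in $\Lambda$.
\end{proof}

\subsection{Bounds in terms of the degree}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $\mu,\lambda\vdash n$, and set
\[ u=\mu_1-1,\qquad s=\mu'_2-1,\qquad v=\lambda'_1-1,\qquad t=\lambda_2-1 . \]
By Theorem~\ref{thm:threshold} and \eqref{eq:duality}, we have $c_{\mu\lambda}(\alpha,\beta)\geq0$ as soon as one of the two inequalities
\begin{equation}\label{eq:two}
  k\geq u+s/\alpha,\qquad\qquad k\geq v+\beta t
\end{equation}
holds. The first is automatic if $\mu$ is a column, and the second if $\lambda$ is a row. We may thus assume that $s,t\geq0$. Counting cells in the first row and the first two columns of $\mu$, and doing the same for $\lambda'$, gives
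\begin{equation}\label{eq:count}
  u+2s\leq n-1,\qquad v+2t\leq n-1,\qquad s,t\leq n/2-1 .
\end{equation}

In case (1), the first inequality of \eqref{eq:two} holds if $\alpha\geq1/2$, and the second holds if $\beta\leq2$.

In case (2), we get from \eqref{eq:count} that
\[ u+v+st\ \leq\ 2n-6+(s-2)(t-2)\ \leq\ 2n-6+\max\big(4,\,(n/2-3)^2\big)\ \leq\ k . \]
Suppose that both inequalities of \eqref{eq:two} fail. Then $0\leq k-u<s/\alpha$ and $0\leq k-v<\beta t$, so that $(k-u)(k-v)<kst$. On the other hand, $(k-u)(k-v)\geq k(k-u-v)\geq kst$, which is a contradiction.
\end{proof}

\section{Hooks}\label{sec:hooks}

Our goal in this section is to prove Theorem~\ref{thm:hooks}. The point is that hooks have a generating series in which the parameter occurs only through the factor $\Omega_\alpha$.

\begin{definition}
We define symmetric functions $H^{(\alpha)}_{a,b}$ by
\begin{equation}\label{eq:G}
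  \sum_{a\geq1,\,b\geq0}H^{(\alpha)}_{a,b}\,z^aw^b
  =\Omega_\alpha(z)\ \prod_j(1+wx_j)\ \sum_i\frac{zx_i}{(1-zx_i)(1+wx_i)} .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:hook}
The function $H^{(\alpha)}_{a,b}$ is a positive multiple of $P^{(\alpha)}_{(a,1^b)}$.
\end{proposition}

\begin{proof}
We work in $N\geq a+b$ variables, and write $g_r=g^{(\alpha)}_r$. Let $\psi_a(x_i)$ be the coefficient of $z^a$ in $\Omega_\alpha(z)\,zx_i/(1-zx_i)$. Then
\[ \psi_1(x_i)=x_i,\qquad \psi_{a+1}(x_i)=x_i\big(g_a+\psi_a(x_i)\big),\qquad \sum_i\psi_a(x_i)=\alpha\,a\,g_a , \]
where the last identity comes from the logarithmic derivative of $\Omega_\alpha$. With $m=N$, we have $c\,\psi_a(x_N)=\psi_a(x_1)$ and $S\,\psi_a(x_N)=\alpha\,a\,g_a$. It follows that
\[ R_N(\alpha a)\,\psi_a(x_N)=\alpha\,a\,x_N\big(\psi_a(x_N)+g_a\big)=\alpha\,a\,\psi_{a+1}(x_N). \]
By Proposition~\ref{prop:recursion} and induction on $a$, the polynomial $\psi_a(x_N)$ is a positive multiple of $E^{(\alpha)}_{(0,\dots,0,a)}$. Applying $\Phi^b$, we see that $\psi_a(x_{N-b})\,x_{N-b+1}\cdots x_N$ is a positive multiple of $E^{(\alpha)}_{(0,\dots,0,a,1^b)}$. Its symmetrization is a positive multiple of
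\[ \sum_i\psi_a(x_i)\,e_b(x_1,\dots,\widehat{x_i},\dots,x_N)=H^{(\alpha)}_{a,b}, \]
and Lemma~\ref{lem:sym} completes the proof.
\end{proof}

\subsection{Sufficiency}
Let $k\in\Z(a)$. If $k\geq a-1$, then \eqref{eq:threshold} holds for $\mu=(a,1^b)$, and we are done by Theorem~\ref{thm:threshold}. Otherwise $k$ is a positive integer. By \eqref{eq:power}, the series \eqref{eq:G} for $\alpha$ is $\Omega_\beta(z)^{k-1}$ times the same series for $\beta$. Hence
\[ H^{(\alpha)}_{a,b}=\sum_{j_1+\dots+j_{k-1}\leq a-1} g^{(\beta)}_{j_1}\cdots g^{(\beta)}_{j_{k-1}}\ H^{(\beta)}_{a-j_1-\dots-j_{k-1},\,b}. \]
Each summand is $\beta$-positive, by Proposition~\ref{prop:hook} and the Pieri rule.

\subsection{Necessity}
Suppose now that $k\notin\Z(a)$, so that $k$ is not an integer and $k<a-1$. Set
\[ p=\lceil k\rceil,\qquad i=a-p-1\geq0,\qquad \tau=1/\alpha . \]
Note that $\tau\beta=k$. Since $p-1<k<p$, we have
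\begin{equation}\label{eq:signs}
  \binom{k}{p+1}<0\qquad\text{and}\qquad\binom{k-1}{p}<0 .
\end{equation}
We distinguish two cases.

\subsubsection*{Case 1: $i\geq1$ and $b\geq p$}
We restrict to $N=b+1$ variables. By \eqref{eq:column}, the polynomial $P^{(\alpha)}_{(a,1^b)}$ is then a positive multiple of $x_1\cdots x_N\,g^{(\alpha)}_{a-1}$. The partition $\kappa=(i,1^p)$ has size $a-1$ and at most $N$ parts. Its coefficient in \eqref{eq:row} is a positive multiple of
\[ \prod_{j=0}^{i-1}(k+j\beta)\ \prod_{l=1}^{p}(k-l)\ <\ 0 . \]
Using \eqref{eq:column} for the parameter $\beta$, we conclude that the coefficient of $P^{(\beta)}_{\kappa+(1^N)}$ in $P^{(\alpha)}_{(a,1^b)}$ is negative.

\subsubsection*{Case 2: $i=0$ or $b\leq p-1$}
We apply the specialization \eqref{eq:phi}. It sends the three factors on the right-hand side of \eqref{eq:G} to
\[ \frac{(1+zy)^k}{(1-zx)^{\tau}},\qquad \frac{1+wx}{(1-wy)^{\beta}},\qquad
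   \frac{zx}{(1-zx)(1+wx)}+\frac{\beta\,zy}{(1+zy)(1-wy)} , \]
and therefore sends their product to
\begin{equation}\label{eq:phiG}
  \frac{zx\,(1+zy)^k}{(1-zx)^{\tau+1}(1-wy)^{\beta}}
  \ +\ \frac{\beta\,zy\,(1+wx)(1+zy)^{k-1}}{(1-zx)^{\tau}(1-wy)^{\beta+1}} .
\end{equation}
By Lemma~\ref{lem:phi}, it suffices to show that the coefficient of $z^aw^bx^iy^{a+b-i}$ in \eqref{eq:phiG} is negative. We write $(u)_r=u(u+1)\cdots(u+r-1)$.

The first summand of \eqref{eq:phiG} contributes $0$ if $i=0$. Otherwise it contributes
\[ \frac{(\tau+1)_{i-1}}{(i-1)!}\binom{k}{p+1}\frac{(\beta)_b}{b!}, \]
which is negative by \eqref{eq:signs}. In the second summand, the term $1$ of the factor $1+wx$ contributes
\[ U=\beta\,\frac{(\tau)_i}{i!}\binom{k-1}{p}\frac{(\beta+1)_b}{b!}\ <\ 0 . \]
The term $wx$ contributes nothing if $i=0$ or $b=0$, and we are then done. Otherwise it contributes
\[ \beta\,\frac{(\tau)_{i-1}}{(i-1)!}\binom{k-1}{p+1}\frac{(\beta+1)_{b-1}}{(b-1)!}=-\rho\,U,
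   \qquad \rho=\frac{p+1-k}{p+1}\cdot\frac{i}{\tau+i-1}\cdot\frac{b}{\beta+b}. \]
It remains to check that $\rho<1$ when $i\geq1$ and $1\leq b\leq p-1$. The first factor of $\rho$ is less than $1$. If $\tau\geq1$, then the other two factors are at most $1$. If $\tau<1$, then their product is at most
\[ \frac1\tau\cdot\frac b\beta=\frac bk\leq\frac{p-1}{k}<1 . \]
Thus the second summand contributes $(1-\rho)U<0$. This completes the proof of Theorem~\ref{thm:hooks}. \qed

\section{Further directions}

\subsection{Representation theory}
For $\alpha=1$, Conjecture~\ref{conj:AH} says that the class function on $\SG_n$ whose value at the cycle type $\pi$ is
\[ \omega^\lambda_\pi=\frac{\text{coefficient of }P^{(k)}_\lambda\text{ in }p_\pi}{\text{coefficient of }P^{(k)}_\lambda\text{ in }p_1^n} \]
is positive definite. Lemma~\ref{lem:key} relates these values to the larger group $\SG_{kn}$, as follows.

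Let $k$ be a positive integer, and let $T$ be a standard tableau of shape $\lambda\vdash n$. We denote by $kT$ the standard tableau of shape $k\lambda$ obtained by replacing each entry $j$ with the horizontal run $k(j-1)+1,\dots,kj$. Let $v_{kT}$ be the corresponding unit vector in Young's orthogonal form. Let $\psi(T)>0$ be the product, along $T$, of the Pieri coefficients for multiplication by $p_1$ in the basis $\{P^{(k)}_\lambda\}$. Finally, for $\pi\vdash n$, let $\sigma_\pi\in\SG_{kn}$ be the increasing product of the $s_l$ for which $l$ is not a partial sum of $k\pi$.

\begin{proposition}\label{prop:model}
For any $\lambda,\pi\vdash n$, we have
\[ \omega^\lambda_\pi=\frac{\sum_T\psi(T)\,\langle v_{kT},\,\sigma_\pi\,v_{kT}\rangle}{\sum_T\psi(T)} . \]
\end{proposition}

\begin{proof}
Take $\beta=k$ and $m=N>n$. Then $\Phi c$ is multiplication by $x_N$. Let $\chi=k(j-1)-(i-1)$ be the content of the cell $(i,j)$. If $\lambda/\kappa$ is a single cell, let $F_{\kappa\lambda}$ be the component of $x_NP^{(k)}_\kappa=\Phi P^{(k)}_\kappa$ in the span of the $N$-orbit of $\lambda$. By (K3), it is supported on a single $(N-1)$-orbit, on which $\bar\zeta_N=\chi(\lambda/\kappa)+k$. It is $\SG_{N-1}$-invariant, and $SF_{\kappa\lambda}=\psi_{\kappa\lambda}P^{(k)}_\lambda$, where $\psi_{\kappa\lambda}$ is the Pieri coefficient. If $\gamma$ rearranges to $\lambda$ and $\Phi E_\gamma$ has shape $\rho$, then $\bar\gamma_1=\chi(\rho/\lambda)$. Hence \eqref{eq:key} gives
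\[ x_NF_{\kappa\lambda}=\psi_{\kappa\lambda}\sum_\rho\frac{F_{\lambda\rho}}{\chi(\rho/\lambda)-\chi(\lambda/\kappa)-k+1}. \]
Since $p_rP^{(k)}_\kappa=S\big(x_N^rP^{(k)}_\kappa\big)$, the coefficient of $P^{(k)}_\lambda$ in $p_\pi$ is
\[ \sum_T\psi(T)\prod_j\frac1{\chi_{j+1}-\chi_j-k+1}, \]
where $\chi_j$ is the content of the entry $j$ of $T$, and $j<n$ runs over the indices that are not partial sums of $\pi$. (This is a Jack analogue of a formula of Negu\c{t} \cite{Negut}.)

In Young's orthogonal form, the diagonal coefficient of a product of distinct $s_l$ is the product of the inverse axial distances from $l$ to $l+1$. In $kT$, this distance is $1$ within a run, and it is $\chi_{j+1}-\chi_j-k+1$ between the runs $j$ and $j+1$.
\end{proof}

The right-hand side is the value at $\sigma_\pi$ of a positive definite function on $\SG_{kn}$. We do not know how to deduce from this that $\omega^\lambda$ is positive definite on $\SG_n$.

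\subsection{The threshold}
For shapes other than hooks and columns, the bound \eqref{eq:threshold} exceeds the endpoint of the Gindikin set by the term $\mu'_2-1$, which comes from the second summand in \eqref{eq:A}. Removing it would also remove the restriction on the parameters in Theorem~\ref{thm:degree}(1).

\begin{probl}
Is $P^{(\alpha)}_\mu$ $\beta$-positive for every partition $\mu$ and every real $k\geq\mu_1-1$?
\end{probl}

\end{document}
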